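\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1}}

\title{Below 3: Optimal Online Single-Machine Scheduling\\ with Precedence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For jobs that arrive over time and may depend on earlier jobs, we determine the deterministic competitive ratio of minimizing total weighted completion time on one machine without preemption. It is exactly $(3+\sqrt5)/2\approx 2.618$. The upper bound holds for arbitrary precedence constraints, and the lower bound holds already for chains. We also give a polynomial-time $2.903$-competitive algorithm. The best previous bounds were $2$ from below and $3$, in exponential time, from above.
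\end{abstract}

\section{Introduction}
\label{sec:intro}

Sequencing dependent jobs on one machine is a classical scheduling problem \cite{Sidney75,Lawler78,HSSW97}. Each job $j$ has a release time $r_j\ge0$, a processing time $p_j>0$, a weight $w_j\ge0$, and a set of predecessors that must finish before it can start. A started job runs until its completion time $C_j$. The goal is to minimize $\sum_jw_jC_j$. In the standard notation, this is $1|r_j,\mathrm{prec}|\sum w_jC_j$. In the online version, a job and its list of predecessors become known at its release time. An online algorithm is {\em $c$-competitive} if its cost $\ALG$ is always at most $c$ times the optimal offline cost $\OPT$.

Precedence constraints let an arrival change the value of old jobs. A job of weight zero becomes urgent when a heavy successor appears. The machine may then have to abandon a group of jobs after doing most of its work and before collecting any of its weight. Since jobs cannot be preempted, it must also be careful about starting long jobs early.

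For independent jobs, the optimal deterministic ratio is $2$ \cite{HV96,AP04}. With precedence constraints, the best upper bound we know of is $3$, due to Bienkowski, Kraska, and Liu \cite{BKL21}, whose algorithm solves an NP-hard problem in every phase. To our knowledge, no lower bound above $2$ was known.

\head{Contribution.}
We close this gap. Throughout, $\varphi=(1+\sqrt5)/2$, so $1+1/\varphi=\varphi$ and $1+\varphi=\varphi^2$.

\begin{theorem}
\label{thm:main}
There is a deterministic online algorithm for $1|r_j,\mathrm{prec}|\sum w_jC_j$ with competitive ratio $\varphi^2=(3+\sqrt5)/2$. No deterministic online algorithm has a smaller ratio, even if the precedence constraints form disjoint chains.
\end{theorem}

Thus precedence constraints make the online problem strictly harder. The theorem also shows that randomization helps, since a randomized ratio of $1+1/\ln2<2.443$ is known \cite{BKL21}.

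\vspace{2mm}
{\bf\em Extension to Polynomial Time.}
Our algorithm has one expensive step: it sequences a set of jobs optimally, without release times. For series-parallel orders this step is polynomial, so the optimal ratio is attained in polynomial time. For arbitrary orders, a variant that omits the step is $2.903$-competitive (Theorem~\ref{thm:poly}).

\head{Overview of the Techniques.}
The algorithm works in phases. A phase selects a predecessor-closed set $X$ of maximum {\em density} $\rho$, that is, weight per unit of processing time. This is the first block of Sidney's decomposition \cite{Sidney75}. The phase processes $X$ in an optimal order. As in the delay rules of \cite{HV96,AP04}, long jobs are held back: job $j$ does not start before time $\varphi p_j$.

The main question is when to abandon $X$. We use two rules.
\begin{itemize}
\item The {\em interruption rule} looks at the {\em overflow}, the part of the newly arrived weight that would raise the maximum density above $\rho$. After $x$ units of work, the phase is cut if the overflow exceeds $\rho x/\varphi$.
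\item The {\em weight update} removes from later decisions the weight $\rho x$ that justified the work already done. It also removes the first $\rho x/\varphi$ units of overflow. We call these amounts {\em spent} and {\em retired}, respectively.
\end{itemize}
Cutting a phase when new weight crosses a threshold is a technique of Maharjan and Sharma \cite{MS26} for the traveling repairperson problem. Their threshold is proportional to the weight that the phase has yet to serve. Ours grows with the work done and counts only overflow.

The analysis groups phases into {\em runs}. A $\lambda$-run is a maximal sequence of phases of density at least $\lambda$. We show that all weight removed in a phase of density $\rho$ is completed by the end of its $\rho$-run. If that run ends soon, the retired weight finishes shortly after it arrived, and this saving pays for the cut. If the run ends late, it contains a large amount of dense work, which is also expensive offline.

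To make this precise, we prove two lower bounds on the offline cost of the spent weight. One accounts for arrival times and long jobs, and the other for the order inside the blocks. The online cost is at most $\varphi$ times the first, plus the second, plus $\varphi^2$ times the offline cost of the retired weight. Since $\varphi+1=\varphi^2$, the upper bound follows.

\head{Related Work.}
For independent jobs, Hoogeveen and Vestjens \cite{HV96} proved that $2$ is the optimal ratio with unit weights. Anderson and Potts \cite{AP04} extended the upper bound to arbitrary weights. Goemans {\it et al.} \cite{GQSSW02} gave a randomized $1.6853$-competitive algorithm. Their analysis uses mean busy times and decomposes the objective by density thresholds, and we use both devices.

Hall {\it et al.} \cite{HSSW97} introduced a doubling framework that is $4$-competitive when running time is unrestricted. Chakrabarti {\it et al.} \cite{CPSSSW96} randomized it and observed that it accommodates precedence constraints. Bienkowski, Kraska, and Liu \cite{BKL21} lowered the ratio to $3$, even on unrelated machines.

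Offline, the problem is strongly NP-hard even without release times \cite{Lawler78}. In that case, every order consistent with Sidney's decomposition is a $2$-approximation \cite{CM99,MQW03}. With release times, Sitters and Yang \cite{SY18} gave a $(2+\epsilon)$-approximation.

The idea of passing a job's weight to its predecessors along a flow appears in the preemptive non-clairvoyant algorithms of Garg {\it et al.} \cite{GGKS19} and of J\"ager and Warode \cite{JW24}. In a different online model, a job is revealed only when its predecessors finish. No constant ratio is possible there \cite{LLMS23}.

\head{Organization of the Paper.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:alg} presents and analyzes the algorithm. Section~\ref{sec:lb} proves the matching lower bound, and Section~\ref{sec:poly} treats polynomial time. Section~\ref{sec:disc} lists remaining questions.

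\begin{table}[t]
\centering\small
\begin{tabular}{|l|p{12cm}|}
\hline
{\bf Variable} & {\bf Description}\\ \hline
$\nu_j$ & Time at which job $j$ becomes visible\\ \hline
$u_j,\ C_j,\ C^*_j$ & Online start time, online completion time, offline completion time\\ \hline
$v_j$ & Current weight of job $j$, initially $w_j$\\ \hline
$t_k,\ s_k$ & Start time and commitment time of phase $k$\\ \hline
$X_k,\ \rho_k,\ Q_k$ & Block selected in phase $k$, its density, and its processed part\\ \hline
$a^k_j,\ b^k_j$ & Weight of job $j$ spent and retired in phase $k$\\ \hline
$\cR(\lambda),\ R_k$ & Set of all $\lambda$-runs; the $\rho_k$-run containing phase $k$\\ \hline
$E(R),\ s(R)$ & End time of run $R$; commitment time of the phase preceding $R$\\ \hline
$D_e(R)$ & Total processing time of the jobs that follow $e$ in run $R$\\ \hline
\end{tabular}
\caption{Notation for Sections~\ref{sec:model} and~\ref{sec:alg}.}
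\label{tab:var}
\end{table}

\section{Model and Preliminaries}
\label{sec:model}

Table~\ref{tab:var} collects the notation.

\head{Model.}
The input is a finite set $J$ of jobs with a partial order $\prec$. If $i\prec j$, then $j$ cannot start before $i$ completes. A job can depend only on jobs released no later than itself, so $i\prec j$ implies $r_i\le r_j$. At time $r_j$, the algorithm learns $p_j$, $w_j$, and the predecessors of $j$. The machine may idle. For a vector $z$ and a set $Y$ of jobs, we write $z(Y)=\sum_{j\in Y}z_j$. We also write $x^+=\max\{x,0\}$.

\head{Offline Schedule.}
We fix an optimal schedule with completion times $C^*_j$ and put $Z_y=\{j:C^*_j\le y\}$. Each $Z_y$ contains all predecessors of its members.

\head{Visibility.}
Job $j$ becomes {\em visible} at time
\[
\nu_j=\max_{i\preceq j}\max\{r_i,p_i\}.
\]
This value is known at time $r_j$, and $0<\nu_j\le C^*_j$. The predecessors of a visible job are visible. Our algorithm ignores a job until it is visible.

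\head{Closed Sets and Routings.}
A set $Y\subseteq U$ is {\em closed in $U$} if it contains every job of $U$ that precedes a member of $Y$. Let $\rho\ge0$. A weight vector $z\ge0$ is {\em $\rho$-sparse on $U$} if $z(Y)\le\rho\,p(Y)$ for every $Y$ closed in $U$. A closed set attaining equality is {\em tight}. A {\em routing} of $z$ consists of numbers $f(j,e)\ge0$, one for each pair $e\preceq j$ in $U$, such that
\[
\sum_e f(j,e)=z_j\quad\text{for all }j\in U,
\qquad
\sum_j f(j,e)\le\rho\,p_e\quad\text{for all }e\in U.
\]
We say that $j$ sends $f(j,e)$ to $e$. The following facts are standard.

\begin{lemma}
\label{lem:flow}
If $z$ is $\rho$-sparse on $U$, then it has a routing. A union of tight sets is tight. In every routing, each job $e$ of a tight set $T$ receives exactly $\rho p_e$, all of it from jobs of $T$.
\end{lemma}
\begin{proof}
The jobs to which a set $S$ may send form a closed set $Y\supseteq S$. Its capacity is $\rho p(Y)\ge z(Y)\ge z(S)$. Hence a routing exists by the max-flow min-cut theorem. If $T$ and $T'$ are tight, then
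\[
z(T\cup T')=z(T)+z(T')-z(T\cap T')\ge\rho\,p(T\cup T').
\]
Finally, the jobs of a tight set $T$ send a total of $\rho p(T)$ into $T$, which exhausts its capacity.
\end{proof}

\section{Single-Machine Algorithm}
\label{sec:alg}

Algorithm~\ref{alg:main} maintains a {\em current weight} $v_j$ for each job. These weights guide its decisions, while its cost is always measured with the original weights $w_j$. The algorithm has a parameter $\eta\ge0$, and Theorem~\ref{thm:main} uses $\eta=1/\varphi$.

\begin{algorithm}[t]
\small
{\bf Initialization:} $v_j=w_j$ for every job, and $t_0=0$.

\smallskip
{\bf Phase $k=0,1,\ldots$, starting at time $t_k$:} Let $U_k$ be the set of visible unfinished jobs. If $U_k=\emptyset$, the phase is {\em empty}: set $\rho_k=0$ and wait until the next time $t_{k+1}$ at which a job becomes visible. Otherwise:
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item {\bf Selection.} Choose a nonempty set $X_k$, closed in $U_k$, that maximizes $\rho_k=v(X_k)/p(X_k)$. Choose a precedence-feasible order of $X_k$ that minimizes $\sum_{j\in X_k}v_jc_j$, where $c_j$ is the total processing time up to and including $j$ in that order. Set $V=U_k$, and $z_j=v_j$ for $j\in V$.

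\item {\bf Overflow.} Whenever a job $j$ becomes visible during the phase, add it to $V$. Simultaneous jobs are added with predecessors first. Let $z_j$ be the largest number in $[0,v_j]$ for which $z$ is $\rho_k$-sparse on $V$. The {\em overflow} of $j$ is $v_j-z_j$.

\item {\bf Execution.} At every moment $\tau$ at which the machine is free, let $x$ be the work done in this phase, and let $O$ be the total overflow of the jobs with $t_k<\nu_j\le\tau$. Apply the first applicable rule:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If all of $X_k$ is finished, end the phase. It is {\em completed}.
\item If $O>\eta\rho_kx$, end the phase. It is {\em cut}.
\item If the next job $e$ in the order satisfies $\tau\ge\varphi p_e$, start it. Otherwise, wait.
\end{enumerate}

\item {\bf Weight update.} Let $t_{k+1}$ be the end of the phase and $Q_k\subseteq X_k$ the set of jobs it processed.
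\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Take a routing $f_k$ of $z$ on $V$. The {\em spent} weight of $j$ is $a^k_j=\sum_{e\in Q_k}f_k(j,e)$.
\item List the overflow in the order in which the jobs were added. Take its first $\eta\rho_kp(Q_k)$ units, or all of it if there is less. The {\em retired} weight $b^k_j$ is the part of this amount that belongs to $j$.
\item Set $v_j\leftarrow v_j-a^k_j-b^k_j$ for all $j\in V$.
\end{enumerate}
\end{enumerate}
\caption{$Interruptible\_Dense\_Blocks(\eta)$}
\label{alg:main}
\end{algorithm}

Jobs stay in $V$ for the whole phase, even after they finish. A job added in Step 2 has no successor in $V$ at that moment, so the choice $z_j=0$ preserves sparsity and the step is well defined. Closed sets and tight sets remain so when further jobs are added. In particular, $X_k$ is tight throughout the phase. Every job with positive overflow also lies in a tight set, by the maximality of $z_j$.

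We set $a^k_j=b^k_j=0$ whenever the algorithm does not define them. In an empty phase, $X_k=Q_k=\emptyset$.

\subsection{Analysis of the Algorithm}

Lemmas~\ref{lem:basic}--\ref{lem:first} hold for every $\eta\ge0$ and for every precedence-feasible order in Step 1. We use this generality in Section~\ref{sec:poly}. We begin with correctness and the basic properties of the spent weight.

\begin{lemma}
\label{lem:basic}
The algorithm produces a feasible schedule within $2|J|$ phases. Moreover:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $w_j=\sum_k(a^k_j+b^k_j)$ for every job $j$.
\item $a^k$ is supported on $X_k$ and has total $\rho_kp(Q_k)$. In a completed phase, it agrees on $X_k$ with the current weights at time $t_k$.
\item $a^k(Z_y)\le\rho_k\,p(Q_k\cap Z_y)$ for every $y\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The jobs of $X_k$ are released, and $X_k$ contains their unfinished predecessors. So the schedule is feasible. Since $O=0$ at time $t_k$, every phase has positive length. Each phase processes a job or ends at a visibility time, which bounds the number of phases.

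Current weights stay nonnegative because $a^k_j\le z_j$ and $b^k_j\le v_j-z_j$. The set $Q_k$ is closed in $V$. Hence a job $j\in Q_k$ sends all of $z_j=v_j$ into $Q_k$, and its current weight drops to zero. This proves (i) and the last claim of (ii). The rest of (ii) is Lemma~\ref{lem:flow} applied to the tight set $X_k$. For (iii), jobs of $Z_y$ send only to jobs of $Z_y$.
\end{proof}

We next define the {\em commitment time} $s_k$ of phase $k$. If the phase ends at the completion of a job $e$, then $s_k$ is the start time $u_e$ of that job. Otherwise, $s_k=t_{k+1}$. Since $p_e\le u_e/\varphi$, both cases give
\begin{equation}
\label{eq:commit}
t_k\le s_k\le t_{k+1}\le\varphi s_k .
\end{equation}
The next lemma says that the density can increase only because of jobs that become visible at time $s_k$ or later.

\begin{lemma}
\label{lem:sparse}
Consider the state just after phase $k$. If $Y$ is closed in the set of unfinished jobs and $\nu_j<s_k$ for all $j\in Y$, then $v(Y)\le\rho_k\,p(Y)$.
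\end{lemma}
\begin{proof}
If the phase is empty, then $Y=\emptyset$. Otherwise, the algorithm either started a job at time $s_k$ or waited throughout an interval ending at $s_k$. In both cases, Rule 3(b) shows that the jobs with $t_k<\nu_j<s_k$ have total overflow at most $\eta\rho_kp(Q_k)$. They come first in the list, so all their overflow is retired.

Thus each $j\in Y$ has new weight $z_j-a^k_j$, which is the amount that it sends to jobs outside $Q_k$. Those jobs lie in $Y$, so they receive at most $\rho_kp(Y)$ in total.
\end{proof}

For $\lambda>0$, a {\em $\lambda$-run} is a maximal sequence of consecutive phases with $\rho_k\ge\lambda$. Let $\cR(\lambda)$ be the set of $\lambda$-runs. We identify a run $R$ with the set of jobs processed in it and write $E(R)$ for its end time. Phase $0$ is empty, so each run is immediately preceded by some phase $k$, and we put $s(R)=s_k$. For $e\in R$, let $D_e(R)$ be the total processing time of the jobs of $R$ that follow $e$.

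If $\rho_k>0$, let $R_k$ be the $\rho_k$-run containing phase $k$. A job of $Q_k$ belongs to a $\lambda$-run exactly when $\lambda\le\rho_k$, and that run contains $R_k$. So for every function $h$ on the jobs,
\begin{equation}
\label{eq:layer}
\sum_k\rho_k\sum_{e\in Q_k}h(e)=\int_0^\infty\sum_{R\in\cR(\lambda)}\ \sum_{e\in R}h(e)\,d\lambda .
\end{equation}

Removing weight from an unfinished job could delay it for a long time. The next lemma limits this delay.

\begin{lemma}
\label{lem:finish}
Let $\rho_k>0$. Every job of $X_k$ and every job with $b^k_j>0$ is processed in $R_k$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_k$. Between two phases, call a set $K$ of visible unfinished jobs {\em funded} if it has two properties. First, it is closed in the set of unfinished jobs. Second, there are numbers $g(j,e)\ge0$, for $e\preceq j$ in $K$, under which each $j\in K$ sends at most $v_j$ and each $e\in K$ receives at least $\rho p_e$.

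Let $T$ be the union of the tight sets at the end of phase $k$. It contains all the jobs in the statement. By Lemma~\ref{lem:flow}, each $e\in T\setminus Q_k$ receives $\rho p_e$ under $f_k$ from jobs of $T$. These senders lie outside the closed set $Q_k$. A job $j$ sends $z_j-a^k_j$ outside $Q_k$, which is at most its new weight. Hence $T\setminus Q_k$ is funded after phase $k$.

Suppose that a nonempty set $K$ is funded by $g$ at the start of phase $l$. Then $\rho_l\ge v(K)/p(K)\ge\rho$. We claim that $(K\cup X_l)\setminus Q_l$ is funded after that phase.
\begin{itemize}[itemsep=0pt]
\item For receivers in $X_l\setminus Q_l$, use $f_l$. Each such job $e$ receives $\rho_lp_e$. As above, the senders lie in $X_l\setminus Q_l$ and have enough weight left.
\item For receivers in $K\setminus X_l$, use $g$. The senders lie outside $X_l$ because $X_l$ is closed. They were visible at time $t_l$, so phase $l$ does not change their weights.
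\end{itemize}
The two groups of senders are disjoint, which proves the claim.

A job leaves the funded set only by being processed, and every phase has density at least $\rho$ until the set is empty. The lemma follows.
\end{proof}

We use this to bound the idle time inside a run.

\begin{lemma}
\label{lem:idle}
Let $R$ be a run.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $R$ starts no later than $\varphi s(R)$.
\item If the machine idles during $R$, let $A$ be the end of the last idle interval in $R$. Then some job $m\in R$ starts at or after $A$ and satisfies $A\le\varphi p_m$.
\item Every $e\in R$ satisfies $E(R)-u_e\le p_e+\varphi D_e(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:commit}. At an idle moment $\tau$ in a phase $k$ of $R$, the algorithm waits for a job $i\in X_k$ with $p_i\le\nu_i\le\tau<\varphi p_i$. By Lemma~\ref{lem:finish}, this job is processed later in $R_k\subseteq R$. Taking $m$ to be the job awaited just before $A$ proves (ii).

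For (iii), the idle moments of $R$ after $u_e$ are covered by the intervals $[p_i,\varphi p_i)$ of the jobs $i$ that follow $e$ in $R$. Their total length is $(\varphi-1)D_e(R)$. The busy time in $R$ from $u_e$ on is $p_e+D_e(R)$.
\end{proof}

We now turn to the offline cost. By Lemma~\ref{lem:basic}(i), $\OPT=\OPT_a+\OPT_b$, where
\[
\OPT_a=\sum_k\sum_ja^k_jC^*_j,\qquad \OPT_b=\sum_k\sum_jb^k_jC^*_j .
\]
Define
\[
L(R)=\sum_{e\in R}p_e\max\{s(R),C^*_e\},
\qquad
\psi(s,P)=\int_0^P\max\{s,x\}\,dx=sP+\frac{((P-s)^+)^2}{2}.
\]
Each $C^*_e$ is at least the total processing time of the jobs of $R$ that finish no later than $e$ offline. This gives $L(R)\ge\psi(s(R),p(R))$ and
\begin{equation}
\label{eq:area}
\sum_{e\in R}p_e\Big(C^*_e-\frac{p_e}{2}\Big)\ge\frac{p(R)^2}{2}.
\end{equation}
Since $\psi(s,P)=(P^2+s^2)/2$ for $s\le P$, we obtain
\begin{equation}
\label{eq:L}
L(R)\ge\psi(s,p(R))\qquad\text{if $s=s(R)$, or if $s=p_m$ for some $m\in R$.}
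\end{equation}
The first lower bound on $\OPT_a$ is as follows.

\begin{lemma}
\label{lem:first}
$\displaystyle \OPT_a\ge\int_0^\infty\sum_{R\in\cR(\lambda)}L(R)\,d\lambda$.
\end{lemma}
\begin{proof}
Fix $y\ge0$. For a phase $l$, let $\mu_l$ be the measure of the set of $\lambda\in(0,\rho_l]$ for which the $\lambda$-run $R$ containing $l$ has $s(R)\le y$. We claim that
\begin{equation}
\label{eq:pointwise}
\sum_la^l(Z_y)\le\sum_l\mu_l\,p(Q_l\cap Z_y).
\end{equation}

The times $s_k$ are nondecreasing by \eqref{eq:commit}. If none exceeds $y$, then $\mu_l=\rho_l$ for all $l$, and the claim follows from Lemma~\ref{lem:basic}(iii). Otherwise, let $k_1$ be the first phase with $s_{k_1}>y$. A run has $s(R)\le y$ exactly when its first phase is $k_1$ or earlier. Therefore
\[
\mu_l=\rho_l\quad\text{for }l<k_1,
\qquad
\mu_l=\min_{k_1\le k\le l}\rho_k\quad\text{for }l\ge k_1.
\]
Let $k_{i+1}$ be the first phase after $k_i$ with density below $\rho_{k_i}$, or $\infty$ if there is none. For $l<k_1$ and for $l\in\{k_1,k_2,\ldots\}$ we have $\mu_l=\rho_l$, and Lemma~\ref{lem:basic}(iii) bounds the corresponding term of \eqref{eq:pointwise}.

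The remaining phases form groups $G_i=\{l:k_i<l<k_{i+1}\}$, with $\mu_l=\rho_{k_i}$ on $G_i$. Put $Y=Z_y\cap\bigcup_{l\in G_i}Q_l$. This set is closed among the jobs unfinished after phase $k_i$. Its members satisfy $\nu_j\le C^*_j\le y<s_{k_i}$. If $l\in G_i$ and $a^l_j>0$, then $j$ is unfinished at time $t_l$. By Lemma~\ref{lem:finish} it is processed in $R_l$, which ends before phase $k_{i+1}$. So if also $j\in Z_y$, then $j\in Y$. With $v$ denoting the current weights after phase $k_i$, Lemma~\ref{lem:sparse} gives
\[
\sum_{l\in G_i}a^l(Z_y)\le v(Y)\le\rho_{k_i}p(Y)=\sum_{l\in G_i}\mu_l\,p(Q_l\cap Z_y).
\]
This proves \eqref{eq:pointwise}.

Subtract \eqref{eq:pointwise} from the identity $\sum_la^l(J)=\sum_l\rho_lp(Q_l)$ and use \eqref{eq:layer}. The result is
\[
\sum_la^l(J\setminus Z_y)\ge\int_0^\infty\sum_{R\in\cR(\lambda)}\ \sum_{e\in R}p_e\,\mathbf 1\big[\max\{s(R),C^*_e\}>y\big]\,d\lambda .
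\]
Integrating over $y\ge0$ completes the proof.
\end{proof}

The second lower bound uses the optimal order inside a block. Let $\Phi_k$ be the minimum value of $\sum_{j\in X_k}v_jc_j$ found in Step 1. Set $I_k=0$ for an empty phase, and otherwise
\[
I_k=\begin{cases}
\Phi_k-\rho_k\,p(X_k)^2/2 & \text{if phase $k$ is completed},\\[1mm]
\rho_k\sum_{e\in Q_k}p_e^2/2 & \text{if phase $k$ is cut}.
\end{cases}
\]

\begin{lemma}
\label{lem:second}
$\displaystyle \OPT_a\ge\sum_kI_k+\int_0^\infty\sum_{R\in\cR(\lambda)}\frac{p(R)^2}{2}\,d\lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:layer} and \eqref{eq:area}, it suffices to prove that each phase satisfies
\begin{equation}
\label{eq:internal}
\sum_ja^k_jC^*_j-\rho_k\sum_{e\in Q_k}p_e\Big(C^*_e-\frac{p_e}{2}\Big)\ge I_k .
\end{equation}
In a cut phase, each $e\in Q_k$ receives $\rho_kp_e$ from jobs $j$ with $C^*_j\ge C^*_e$. So the first sum is at least $\rho_k\sum_{e\in Q_k}p_eC^*_e$, as required.

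In a completed phase, $Q_k=X_k$. Let $h(y)$ be the amount of work on $X_k$ that the optimal schedule has done by time $y$, and put $\delta(y)=\rho_kh(y)-a^k(Z_y)$. Both terms equal $\rho_kp(X_k)$ for large $y$, so the left side of \eqref{eq:internal} is $\int_0^\infty\delta(y)\,dy$. By Lemma~\ref{lem:basic}(iii), $\delta\ge0$. Hence the integral does not increase if we keep only the times at which the optimal schedule works on $X_k$.

The restricted integral equals the left side of \eqref{eq:internal} evaluated for another schedule: the one that runs only $X_k$, in the same order, from time $0$ without idling. In that schedule the first sum is at least $\Phi_k$, by Lemma~\ref{lem:basic}(ii). The subtracted term is $\rho_kp(X_k)^2/2$.
\end{proof}

We now bound the online cost, with $\eta=1/\varphi$. For a run $R$ and a job $e\in R$, define the {\em charge}
\[
\kappa_e(R)=\max\big\{E(R)-D_e(R),\ \varphi\,(E(R)-u_e)\big\}-\frac{p_e}{2}.
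\]
The quantity $E(R)-D_e(R)$ is $C_e$ plus the idle time in $R$ after $C_e$. Therefore
\begin{equation}
\label{eq:monotone}
\kappa_e(R)\le\kappa_e(R')\qquad\text{whenever run $R'$ contains run $R$.}
\end{equation}

\begin{lemma}
\label{lem:phase}
Every phase $k$ with $\rho_k>0$ satisfies
\[
\sum_j(a^k_j+b^k_j)\,C_j\ \le\ I_k+\rho_k\sum_{e\in Q_k}p_e\,\kappa_e(R_k)+\varphi^2\sum_jb^k_jC^*_j .
\]
\end{lemma}
\begin{proof}
Write $\rho=\rho_k$, $E=E(R_k)$, and $D_e=D_e(R_k)$. By Lemma~\ref{lem:finish}, every job with $a^k_j+b^k_j>0$ has $C_j\le E$.

We first distribute the retired weight among the jobs of $Q_k$. For $e\in Q_k$, let $x_e$ be the work done in the phase before $e$ starts. Assign to $e$ the retired weight at positions $(\eta\rho x_e,\ \eta\rho(x_e+p_e)]$ of the overflow list, and call its amount $\beta_e$. Then $\beta_e\le\rho p_e/\varphi$, with equality if the phase is cut.

Rule 3(b) did not apply at time $u_e$, so the overflow up to that time is at most $\eta\rho x_e$. Hence the weight assigned to $e$ belongs to jobs with $C^*_j\ge\nu_j>u_e$. It follows that
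\begin{equation}
\label{eq:retired}
\sum_jb^k_j\,(C_j-\varphi^2C^*_j)\le\sum_{e\in Q_k}\beta_e\,(E-\varphi^2u_e).
\end{equation}

\begin{itemize}
\item {\bf Case 1: The phase is cut.} We have $\sum_ja^k_jC_j\le\rho\sum_{e\in Q_k}p_eE$. Adding \eqref{eq:retired} with $\beta_e=\rho p_e/\varphi$ gives a total of at most
\[
\rho\sum_{e\in Q_k}p_e\,\varphi(E-u_e)
=I_k+\rho\sum_{e\in Q_k}p_e\Big(\varphi(E-u_e)-\frac{p_e}{2}\Big)
\le I_k+\rho\sum_{e\in Q_k}p_e\,\kappa_e(R_k).
\]

\item {\bf Case 2: The phase is completed.} Let $\ell=p(X_k)$. Each $e\in X_k$ satisfies
\[
C_e\le t_{k+1}-\ell+c_e\le E-D_e .
\]
Since $a^k(X_k)=\rho\ell$ and $\sum_{e\in X_k}p_e(c_e-p_e/2)=\ell^2/2$,
\begin{align*}
\sum_ja^k_jC_j\le\rho\ell\,(t_{k+1}-\ell)+\Phi_k
&=I_k+\rho\sum_{e\in X_k}p_e\Big(t_{k+1}-\ell+c_e-\frac{p_e}{2}\Big)\\
&\le I_k+\rho\sum_{e\in X_k}p_e\Big(E-D_e-\frac{p_e}{2}\Big).
\end{align*}
The right side of \eqref{eq:retired} is at most $\rho\sum_{e\in X_k}p_e(E/\varphi-\varphi u_e)^+$. The claim follows from
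\[
E-D_e+(E/\varphi-\varphi u_e)^+\le\max\{E-D_e,\ \varphi(E-u_e)\}.\qedhere
\]
\end{itemize}
\end{proof}

It remains to add up the charges within one run.

\begin{lemma}
\label{lem:run}
Every run $R$ satisfies $\displaystyle\sum_{e\in R}p_e\,\kappa_e(R)\le\frac{p(R)^2}{2}+\varphi L(R)$.
\end{lemma}
\begin{proof}
Write $P=p(R)$ and omit the argument $R$ from $E$, $D_e$, and $\kappa_e$.

We first consider a final stretch of the run without idle time. Suppose that a set $S\subseteq R$ of total processing time $P'$ fills the interval $[A,E]$, and that $A\le\varphi s$ for some $s\ge0$. For $e\in S$, let $y_e=u_e+p_e/2-A$ be the offset of its midpoint. Then $E-D_e-p_e/2=A+y_e\le\varphi s+y_e$. Since $p_e/2\le y_e$, we also have
\[
\varphi(E-u_e)-\frac{p_e}{2}=\varphi(P'-y_e)+(\varphi-1)\frac{p_e}{2}\le\varphi P'-y_e .
\]
So $\kappa_e\le F(y_e)$, where $F(y)=\varphi s+y+(\varphi(P'-s)-2y)^+$. The function $F$ is convex, so its value at the midpoint of an interval is at most its average on that interval. Using $\varphi^2/4\le\varphi/2$, we get
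\begin{equation}
\label{eq:busy}
\sum_{e\in S}p_e\kappa_e\le\int_0^{P'}F(y)\,dy
\le\varphi sP'+\frac{P'^2}{2}+\frac{\varphi^2}{4}\big((P'-s)^+\big)^2
\le\frac{P'^2}{2}+\varphi\,\psi(s,P').
\end{equation}

\begin{itemize}
\item {\bf Case 1: The machine never idles in $R$.} By Lemma~\ref{lem:idle}(i), we may apply \eqref{eq:busy} with $S=R$ and $s=s(R)$. The claim follows from \eqref{eq:L}.

\item {\bf Case 2: The machine idles in $R$.} Take $A$ and $m$ from Lemma~\ref{lem:idle}(ii). Let $S$ be the set of jobs processed in $[A,E]$, so $P'=p(S)\ge p_m$. Applying \eqref{eq:busy} with $s=p_m$ gives
\[
\sum_{e\in S}p_e\kappa_e\le\frac{\varphi^2P'^2}{2}+\frac{\varphi p_m^2}{2}.
\]
Now let $e\in R\setminus S$. Then $D_e\ge P'\ge p_m$, so $E-D_e\le A\le\varphi p_m\le\varphi^2D_e$. Lemma~\ref{lem:idle}(iii) gives
\[
\varphi(E-u_e)-\frac{p_e}{2}\le\varphi^2D_e+\Big(\varphi-\frac12\Big)p_e .
\]
Since $\varphi-1/2\le\varphi^2/2$, we conclude that $\kappa_e\le\varphi^2(D_e+p_e/2)$. The intervals $[D_e,D_e+p_e)$ for $e\in R\setminus S$ partition $[P',P)$. Hence $\sum_{e\in R\setminus S}p_e\kappa_e\le\varphi^2(P^2-P'^2)/2$. Adding the two parts and using \eqref{eq:L},
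\[
\sum_{e\in R}p_e\kappa_e\le\frac{\varphi^2P^2}{2}+\frac{\varphi p_m^2}{2}
=\frac{P^2}{2}+\varphi\,\psi(p_m,P)\le\frac{P^2}{2}+\varphi L(R).\qedhere
\]
\end{itemize}
\end{proof}

\head{Proof of Theorem~\ref{thm:main} (Upper Bound).}
\begin{proof}
Phases of density zero neither spend nor retire weight. Sum Lemma~\ref{lem:phase} over the other phases, and use Lemma~\ref{lem:basic}(i), \eqref{eq:layer}, and \eqref{eq:monotone}. Then apply Lemma~\ref{lem:run}:
\begin{align*}
\ALG&\le\sum_kI_k+\int_0^\infty\sum_{R\in\cR(\lambda)}\ \sum_{e\in R}p_e\,\kappa_e(R)\,d\lambda+\varphi^2\OPT_b\\
&\le\Bigg(\sum_kI_k+\int_0^\infty\sum_{R\in\cR(\lambda)}\frac{p(R)^2}{2}\,d\lambda\Bigg)
+\varphi\int_0^\infty\sum_{R\in\cR(\lambda)}L(R)\,d\lambda+\varphi^2\OPT_b .
\end{align*}
By Lemmas~\ref{lem:second} and~\ref{lem:first}, this is at most $(1+\varphi)\OPT_a+\varphi^2\OPT_b=\varphi^2\OPT$.
\end{proof}

\section{Lower Bound}
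\label{sec:lb}

The adversary of Hoogeveen and Vestjens \cite{HV96} waits until the algorithm starts a long job and then releases urgent work. We give the urgent work a predecessor that was available all along, hidden among many jobs of weight zero.

\head{Proof of Theorem~\ref{thm:main} (Lower Bound).}
\begin{proof}
Fix $\epsilon\in(0,1/6)$ and let $N=\lceil\varphi/\epsilon\rceil$. At time $0$, release a job $g$ with $p_g=w_g=1$. For each $q\in\{\epsilon,2\epsilon,\ldots,N\epsilon\}$, also release $N$ {\em fillers} of processing time $q$ and weight $0$. None of these jobs has a predecessor.
\begin{itemize}
\item {\bf Case 1: The algorithm does not start $g$ before time $\varphi$.} Release nothing else. Then $\ALG\ge\varphi+1=\varphi^2$, while $\OPT=1$.

\item {\bf Case 2: The algorithm starts $g$ at time $s<\varphi$.} It has processed at most $s/\epsilon<N$ fillers by then. So some filler $i$ with $s\le p_i\le s+\epsilon$ has not been started. At time $s+\epsilon$, release a job $j$ with processing time $\epsilon$, weight $M=4/\epsilon$, and sole predecessor $i$.

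The algorithm must finish both $g$ and $i$ before $j$, so $\ALG\ge M(2s+1)$. An offline schedule can start $i$ at time $0$, start $j$ at time $s+\epsilon$, and then run $g$ and the other fillers. Thus $\OPT\le M(s+2\epsilon)+4=M(s+3\epsilon)$. Since $\epsilon<1/6$, the resulting quotient decreases in $s$, and
\[
\frac{\ALG}{\OPT}\ge\frac{2s+1}{s+3\epsilon}\ge\frac{2\varphi+1}{\varphi+3\epsilon}.
\]
\end{itemize}
As $\epsilon\to0$, the last expression tends to $2+1/\varphi=\varphi^2$. The instance has at most one precedence constraint, so its order consists of disjoint chains.
\end{proof}

\section{Polynomial-Time Algorithms}
\label{sec:poly}

We measure running time in arithmetic operations. Algorithm~\ref{alg:main} has at most $2|J|$ phases. A closed set of maximum density can be found in polynomial time by flow methods \cite{Lawler78,MQW03}. The number $z_j$ in Step 2 is the smaller of $v_j$ and
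\[
\min\big\{\rho_kp(Y)-z(Y\setminus\{j\}) : Y\text{ closed in }V,\ j\in Y\big\}.
\]
This is a minimum-weight closure problem, which reduces to a minimum cut \cite{Picard76}. A routing is a maximum flow. So everything except the optimal order in Step 1 takes polynomial time.

\begin{theorem}
\label{thm:poly}
For series-parallel precedence constraints, the optimal ratio $\varphi^2$ is attained in polynomial time. For arbitrary precedence constraints, there is a deterministic polynomial-time online algorithm with competitive ratio $c=1+\sqrt{1+\varphi^2}<2.903$.
\end{theorem}
\begin{proof}
Lawler \cite{Lawler78} solves $1|\mathrm{prec}|\sum w_jC_j$ exactly in polynomial time for series-parallel orders. Every induced suborder of such an order is series-parallel, so his algorithm implements Step 1.

For arbitrary orders, run Algorithm~\ref{alg:main} with $\eta=0$ and any precedence-feasible order of each block. No weight is retired. Lemmas~\ref{lem:basic} and~\ref{lem:finish}, together with \eqref{eq:layer}, give
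\[
\ALG\le\sum_{k:\rho_k>0}\rho_k\,p(Q_k)\,E(R_k)\le\int_0^\infty\sum_{R\in\cR(\lambda)}p(R)\,E(R)\,d\lambda .
\]
By Lemma~\ref{lem:first}, it suffices to show that $p(R)E(R)\le c\,L(R)$ for every run.

Write $P=p(R)$. By Lemma~\ref{lem:idle}, $E(R)\le\varphi s+P$, where $s=s(R)$ if the run has no idle time and $s=p_m$ otherwise. In both cases, $L(R)\ge\psi(s,P)$ by \eqref{eq:L}. If $P\le s$, then $P(\varphi s+P)\le\varphi^2sP\le c\,\psi(s,P)$. If $P>s$, the Cauchy--Schwarz inequality and the identity $(P^2-s^2)^2+(2sP)^2=(P^2+s^2)^2$ give
\[
2P(\varphi s+P)=(P^2+s^2)+(P^2-s^2)+\varphi\cdot2sP\le c\,(P^2+s^2)=2c\,\psi(s,P).\qedhere
\]
\end{proof}

\section{Discussion and Future Directions}
\label{sec:disc}

Precedence constraints raise the deterministic competitive ratio on one machine from $2$ to exactly $\varphi^2$. A single late-revealed constraint already forces this ratio, and arbitrary partial orders cost nothing more. Several neighboring questions are not answered here.

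\head{Running Time.}
For arbitrary orders, our results place the best polynomial-time ratio between $\varphi^2$ and $2.903$. The proof of the ratio $\varphi^2$ uses the optimal order of a block only in Lemma~\ref{lem:second}. It would be useful to know whether an efficiently computable order suffices.

\head{Preemption and Randomization.}
Our lower bound relies on the algorithm being tied to a running job at a moment that the adversary can predict. It therefore does not determine the ratio of preemptive or randomized algorithms.

\head{Several Machines.}
Since one machine is a special case, the deterministic ratio for unrelated machines with precedence constraints is at least $\varphi^2$. It is at most $3$ by \cite{BKL21}. Our upper bound uses the fact that processing times add up along one machine, and it does not extend directly to that setting.

\end{document}
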